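\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[The modular augmentation ideal]{The lower $p$-central series and the modular augmentation ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{lower $p$-central series, dimension subgroups, modular augmentation ideal, $N$-series, wreath products, pro-$p$ groups}
\subjclass[2020]{Primary 20F14, Secondary 20C05, 20D15, 20E18}

\begin{abstract}
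Let $p$ be a prime, and let $\m$ be the ideal of $\Z[G]$ generated by $p$ and the augmentation ideal.
When $G$ is free, the subgroups $G\cap(1+\m^n)$ form the lower $p$-central series of $G$.
We show that for every $p$ this fails for general groups, and that it fails by a linear margin.
For each $\kappa<p$ there is a pro-$p$ group on four generators in which, for all large $n$, the subgroup defined by $\m^{\lceil\kappa n\rceil}$ is not contained in the $n$-th term of the lower $p$-central series.
There are also finite counterexamples whose exponent does not depend on $n$.
The best possible margin is shown to be the same as for integral dimension subgroups of finite $p$-groups.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime number $p$.
For a group $G$ let $\Delta=\Delta_G$ be the augmentation ideal of $\Z[G]$, and let $\m=\m_G=p\Z+\Delta$ be the \textsl{modular augmentation ideal}.
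Each of the three standard central series of $G$ has a counterpart defined by the powers of an ideal.

\smallskip

(I) \ \textsl{The lower central series} $\gam_n(G)$ is compared with the dimension subgroups $D_n(G)=G\cap(1+\Delta^n)$.
They agree for free groups, by the work of Magnus and Witt.
Rips \cite{Rips72} found a finite $2$-group with $D_4\neq\gam_4$, and Bartholdi and Mikhailov \cite{BM23} showed that $D_n/\gam_n$ can have torsion at every prime.
Recently Tursunbaev \cite{Tur26} classified these quotients and proved Plotkin's conjectures.

\smallskip

(II) \ \textsl{The $p$-Zassenhaus filtration} is compared with the subgroups defined by the augmentation ideal of $\F_p[G]$.
Here there is agreement for every group, by Jennings \cite{Jen41} and Lazard \cite{Laz54}.

\smallskip

(III) \ \textsl{The lower $p$-central series}, given by
\[
\lam_1(G)=G,\qquad \lam_{n+1}(G)=\lam_n(G)^p[\lam_n(G),G],
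\]
is compared with the subgroups
\[
M_n(G)=G\cap(1+\m^n).
\]
One always has $\lam_n(G)\subseteq M_n(G)$.
Equality holds for free pro-$p$ groups \cite[Th.\ 7.14]{Koch02} and for free groups \cite[Th.\ 4.3]{CE16}.

\medskip

The question left by (III) is whether $M_n(G)=\lam_n(G)$ for every group $G$.
For a finitely generated pro-$p$ group, it asks whether the lower $p$-central series is the filtration induced by the maximal ideal of $\Z_p[[G]]$.
We recall the question as going back to Lazard \cite{Laz65} and as being studied by Sandling \cite{San72}; this attribution is from memory.
We know of no earlier proof or counterexample.

A counterexample in (I) is not automatically one in (III).
An element of $D_n(G)\setminus\gam_n(G)$ may be a high power, and then it lies in $\lam_n(G)$.
The known constructions do use high powers.
For instance, the construction for $D_n$ in \cite[\S5]{Tur26} is carried out modulo $p^N$ with $N>4pn$.

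In this paper we answer the question in the negative for every prime.
To state the results quantitatively, put
\begin{equation}\label{kappa}
\kappa_p=\sup\Bigl\{\frac dc\ \Bigm|\ D_d(H)\neq1\text{ for some finite $p$-group $H$ of class $\leq c$}\Bigr\}.
\end{equation}
Then $\kappa_p>1$ by \cite{BM23}, and $p\leq\kappa_p\leq\infty$ by \cite{Tur26}.
Let $0<\kappa<\kappa_p$.
We prove in Theorem \ref{finite theorem} that for all large $n$ there is a finite $p$-group $G$, of exponent bounded independently of $n$, such that
\[
\lam_n(G)=1,\qquad M_{\lceil\kappa n\rceil}(G)\neq1.
\]
In Theorem \ref{pro-p theorem} we construct a single pro-$p$ group $\Gamma$ on four generators with
\[
M_{\lceil\kappa n\rceil}(\Gamma)\not\subseteq\lam_n(\Gamma)\qquad\text{for all large }n.
\]
So the two filtrations of a finitely generated pro-$p$ group need not agree even up to a bounded shift of the index.

Theorem \ref{upper theorem} shows that the constant $\kappa_p$ cannot be improved.
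It also shows that $M_n(G)=\lam_n(G)$ for $n\leq p+1$, and that $M_n(G)/\lam_n(G)$ is always an abelian $p$-group.
Conversely, every finite abelian $p$-group embeds in such a quotient (Corollary \ref{abelian groups}).
We do not determine the value of $\kappa_p$, or the least $n$ for which equality fails.

\medskip

The integral counterexamples are quoted, and our contribution is the passage from (I) to (III).
It rests on an embedding, given in \S\ref{section wreath}, which multiplies all commutator depths by an arbitrary integer while at most squaring the exponent.
After this the powers that occur in the lower $p$-central series no longer affect the outcome.
The negative answer itself needs only the published result of \cite{BM23}.

The closest earlier embedding is \cite[Lemma 6.1]{Tur26}, which realizes an $N$-series inside a lower central series; no bound on the exponent is stated there.
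Ours uses polynomial maps into a filtered group, an idea due to Lazard \cite{Laz54} and developed by Leibman \cite{Lei02}.
In \S\ref{section pro-p} the polynomials are coefficients of the Magnus expansion.
The number of generators is kept down there by placing them on disjoint supports, as in the embedding theorems of B.\,H.\ Neumann and H.\ Neumann \cite{NN59}.

\section{Dimension subgroups}
\label{section dimension}

We write $[x,y]=x^{-1}y^{-1}xy$, and longer commutators are left-normed.
An \textsl{$N$-series} of a group $H$ is a chain of subgroups $H=H_1\supseteq H_2\supseteq\cdots$ with $[H_i,H_j]\subseteq H_{i+j}$ for all $i,j$.
The lower $p$-central series of any group is an $N$-series, and
\begin{equation}\label{product formula}
\lam_n(G)=\prod_{i=1}^n\gam_i(G)^{p^{n-i}}
\end{equation}
(see \cite[Ch.\ VIII, \S1]{HB82}, and for the formula also \cite[Cor.\ 7.5]{CE16}).
We have
\[
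\gam_n(G)\subseteq D_n(G)\subseteq M_n(G).
\]
A homomorphism $G\to G'$ maps each of $\lam_n(G)$, $D_n(G)$, $M_n(G)$ into the corresponding subgroup of $G'$.
Any finite subset of $D_n(G)$ lies in $D_n(G_0)$ for some finitely generated subgroup $G_0$ of $G$, and the same holds for $M_n(G)$.

\begin{lem}\label{p-class}
If $G$ is nilpotent of class at most $c$ and its exponent divides $p^a$, then $\lam_{c+a}(G)=1$.
\end{lem}
\begin{proof}
Take $n=c+a$ in (\ref{product formula}).
For $i>c$ we have $\gam_i(G)=1$, and for $i\leq c$ we have $n-i\geq a$.
\end{proof}

\begin{lem}\label{transfer}
Let $H$ be a subgroup of a group $K$.
\begin{enumerate}
\item[(a)] If $H\subseteq\gam_N(K)$, then $D_d(H)\subseteq D_{Nd}(K)$ for every $d$.
\item[(b)] If $\lam_i(H)\subseteq\gam_i(K)$ for every $i$, then $M_n(H)\subseteq D_n(K)$ for every $n$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) \quad We have $\Delta_H\subseteq\Delta_K^N$, so $\Delta_H^d\subseteq\Delta_K^{Nd}$.

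(b) \quad For $n\geq1$ let $\Lambda_n$ be the additive subgroup of $\Z[H]$ spanned by the products
\[
(h_1-1)\cdots(h_s-1),\qquad h_j\in\lam_{i_j}(H),\quad i_1+\cdots+i_s\geq n.
\]
Then $\Delta_H^n\subseteq\Lambda_n$, and by the assumption $\Lambda_n\subseteq\Delta_K^n$.
For $h\in\lam_i(H)$ we have $h^p\in\lam_{i+1}(H)$ and $2i\geq i+1$, so
\[
p(h-1)=(h^p-1)-\sum_{l=2}^p\binom pl(h-1)^l\in\Lambda_{i+1}.
\]
Applying this to the first factor of each product gives $p\Lambda_n\subseteq\Lambda_{n+1}$.
Now $\m_H^n=p^n\Z+\sum_{i=1}^np^{n-i}\Delta_H^i$.
Taking augmentations, we get
\[
\m_H^n\cap\Delta_H=\sum_{i=1}^np^{n-i}\Delta_H^i\subseteq\Lambda_n\subseteq\Delta_K^n.
\qedhere
\]
\end{proof}

We now state the results on integral dimension subgroups which will be used.

\begin{thm}[{Bartholdi--Mikhailov \cite[Th.\ A]{BM23}}]\label{BM}
For every abelian group $A$ of bounded exponent there are a group $G$ and an integer $d$ such that $A$ embeds in $D_d(G)/\gam_d(G)$.
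\end{thm}

\begin{cor}\label{BM finite}
For every non-trivial finite abelian $p$-group $A$ there are an integer $c\geq1$ and a finite $p$-group $H$ of class at most $c$ such that $A$ embeds in $D_{c+1}(H)$.
\end{cor}
\begin{proof}
Take $G$ and $d=c+1$ as in Theorem \ref{BM}.
After passing to $G/\gam_d(G)$, and then to a suitable subgroup, we may assume that $G$ is finitely generated of class at most $c$, and that $A\subseteq D_{c+1}(G)$.
Such a group is residually finite, so $A$ maps injectively to a finite quotient of $G$.
This quotient is nilpotent, and $A$ maps injectively under the projection onto its Sylow $p$-subgroup.
Let $H$ be that subgroup.
\end{proof}

\begin{thm}[{Tursunbaev \cite[Th.\ 1.1, Th.\ 1.2, Lemma 2.1]{Tur26}}]\label{Tur}
\leavevmode
\begin{enumerate}
\item[(a)] For every $h\geq1$ there is a finite $p$-group $H$ of class $h+p-1$ with $D_{ph}(H)\neq1$.
\item[(b)] If $K$ has class at most $c$ and $n>(c+1)^2/4$, then $D_n(K)=1$.
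\item[(c)] For every group $K$ and every $n\geq3$, the quotient $D_n(K)/\gam_n(K)$ is abelian, of exponent dividing $\lcm(1,\ldots,n-2)$.
\end{enumerate}
\end{thm}

The commutativity in (c) is due to Gupta and Kuz'min \cite{GK92}.
Corollary \ref{BM finite} shows that the constant (\ref{kappa}) satisfies $\kappa_p>1$.
Letting $h\to\infty$ in Theorem \ref{Tur}(a) gives $\kappa_p\geq p$.

\section{Subgroups of wreath products}
\label{section wreath}

Let $q$ be a power of $p$, let $R=\Z/q\Z$, and let $U$ be a finite group acting from the left on a finite set $\Omega$.
For a function $\varphi\colon\Omega\to R$ and $u\in U$ put
\[
\partial_u\varphi=\varphi\circ u-\varphi.
\]

\begin{defin}\label{flag}
A \textsl{flag} on $\Omega$ is a chain $0=\Phi_{-1}\subseteq\Phi_0\subseteq\Phi_1\subseteq\cdots$ of $R$-submodules of $R^\Omega$ such that $1\in\Phi_0$ and $\partial_u\Phi_k\subseteq\Phi_{k-1}$ for all $u\in U$ and $k\geq0$.
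\end{defin}

Since $U$ is finite, it is enough to check the last condition on a generating set of $U$.

Let $H$ be a group of exponent dividing $q$.
We form the wreath product $H^\Omega\rtimes U$, in which $u^{-1}fu=f\circ u$, and identify $H$ with the subgroup of constant functions.
For $h\in H$ and $\varphi\in R^\Omega$ let $h^\varphi$ be the function $\omega\mapsto h^{\varphi(\omega)}$.
Then
\begin{equation}\label{derivative}
[h^\varphi,u]=h^{\partial_u\varphi}.
\end{equation}

\begin{prop}\label{wreath}
Let $(H_i)$ be an $N$-series of $H$ with $H_{c+1}=1$, and let $(\Phi_k)$ be a flag on $\Omega$.
Assume that $U$ has class at most $c$.
Let $K$ be the subgroup of $H^\Omega\rtimes U$ generated by $U$ and the elements
\[
h^\varphi,\qquad h\in H_{k+1},\quad\varphi\in\Phi_k,\quad k\geq0.
\]
Then $K$ contains $H$, it has class at most $c$, and its exponent divides $q\cdot\exp U$.
\end{prop}
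\begin{proof}
The first assertion holds because $1\in\Phi_0$.
The last one holds in the whole wreath product.
It remains to bound the class.

For $a\geq1$ put
\[
Y_a=\{h^\varphi\ |\ h\in H_{a+k}\text{ and }\varphi\in\Phi_k\text{ for some }k\geq0\}.
\]
These sets decrease with $a$ and are closed under inversion.
The functions in $Y_a$ take values in $H_a$.
By (\ref{derivative}),
\begin{equation}\label{Y shift}
[y,u]\in Y_{a+1}\qquad\text{for }y\in Y_a,\ u\in U.
\end{equation}

We define \textsl{commutators of weight $a$} recursively.
The elements of $Y_a$ are commutators of weight $a$, and if $y,y'$ are commutators of weights $a,a'$, then $[y,y']$ is one of weight $a+a'$.
Let $B_a$ be the subgroup generated by all commutators of weight at least $a$, and let $B=B_1$.
The group $B$ is generated by $Y_1$.
The identity $y_1^{-1}yy_1=y[y,y_1]$, with $y_1\in Y_1$, shows that each $B_a$ is normal in $B$.
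The generators of $B_a$ commute with those of $B_b$ modulo $B_{a+b}$, so $(B_a)$ is an $N$-series of $B$.
A commutator of weight $a$ takes values in $H_a$, whence $B_{c+1}=1$.

We claim that
\[
u^{-1}yu\equiv y\pmod{B_{a+1}}
\]
for every $u\in U$ and every commutator $y$ of weight $a$.
For $y\in Y_a$ this is (\ref{Y shift}).
Suppose that it holds for commutators $y,y'$ of weights $a,a'$.
Then $u^{-1}[y,y']u=[yz,y'z']$ with $z\in B_{a+1}$ and $z'\in B_{a'+1}$.
As $(B_a)$ is an $N$-series, this is congruent to $[y,y']$ modulo $B_{a+a'+1}$.
The claim follows by induction.

Thus the $B_a$ are normal in $K=B\rtimes U$, and $[B_a,U]\subseteq B_{a+1}$.
By the three subgroups lemma and induction on $b$,
\[
[B_a,\gam_b(U)]\subseteq B_{a+b}\qquad\text{for all }a,b\geq1.
\]
In particular $[B,\gam_a(U)]\subseteq B_{a+1}$, so the subgroups $K_a=B_a\gam_a(U)$ are normal in $K$.
Modulo $K_{a+1}$, both $B_a$ and $\gam_a(U)$ commute with both $B$ and $U$.
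Hence $(K_a)$ is a central series of $K$, and $K_{c+1}=1$.
\end{proof}

Our first flag consists of the multiaffine polynomials.

\begin{thm}\label{embedding}
Let $H$ be a group of exponent dividing $q$, and let $(H_i)$ be an $N$-series of $H$ with $H_{c+1}=1$.
Then $H$ embeds in a group $K$ of class at most $c$ and exponent dividing $q^2$ in such a way that
\[
H_i\subseteq\gam_i(K)\qquad\text{for every }i.
\]
If $H$ is finite, then so is $K$.
\end{thm}
\begin{proof}
Let $U=R^{c-1}$ act on $\Omega=R^{c-1}$ by translations.
Write $u_1,\ldots,u_{c-1}$ for the standard generators of $U$, and $x_1,\ldots,x_{c-1}$ for the coordinate functions on $\Omega$.
For $S\subseteq\{1,\ldots,c-1\}$ put $x_S=\prod_{j\in S}x_j$, and let $\Phi_k$ be spanned by the $x_S$ with $|S|\leq k$.
The function $\partial_{u_j}x_S$ is $x_{S\setminus\{j\}}$ if $j\in S$, and is $0$ otherwise.
So $(\Phi_k)$ is a flag.

Let $K$ be as in Proposition \ref{wreath}.
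For $1\leq i\leq c$ and $h\in H_i$ we have $h^{x_1\cdots x_{i-1}}\in K$, and (\ref{derivative}) gives
\[
h=[h^{x_1\cdots x_{i-1}},u_1,\ldots,u_{i-1}]\in\gam_i(K).
\qedhere
\]
\end{proof}

\begin{exam}\label{stretched}Let $H$ have class at most $c$, and let $N\geq1$.
Put
\[
H_i=\gam_{\lceil i/N\rceil}(H).
\]
This is an $N$-series, because $\lceil i/N\rceil+\lceil j/N\rceil\geq\lceil(i+j)/N\rceil$.
It satisfies $H_N=H$ and $H_{Nc+1}=1$.
If the exponent of $H$ divides $q$, then Theorem \ref{embedding} gives a group $K$ of class at most $Nc$ with $H\subseteq\gam_N(K)$.
The bound $q^2$ on the exponent of $K$ does not depend on $N$.
\end{exam}

\section{Finite counterexamples}
\label{section finite}

\begin{prop}\label{finite prop}
Let $H$ be a finite $p$-group of class at most $c$ and exponent $p^e$.
For every $N\geq1$, the group $H$ embeds in a finite $p$-group $G$ of exponent dividing $p^{2e}$ such that
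\[
\lam_{Nc+2e}(G)=1,\qquad D_d(H)\subseteq D_{Nd}(G)\subseteq M_{Nd}(G)\quad\text{for every }d.
\]
\end{prop}
\begin{proof}
Let $G$ be the group $K$ of Example \ref{stretched}, with $q=p^e$.
The equality follows from Lemma \ref{p-class}, and the first inclusion from Lemma \ref{transfer}(a).
\end{proof}

\begin{thm}\label{finite theorem}
Let $0<\kappa<\kappa_p$.
There is an integer $b$ with the following property.
For every sufficiently large $n$ there is a finite $p$-group $G$ of exponent dividing $p^b$ such that
\[
\lam_n(G)=1,\qquad M_{\lceil\kappa n\rceil}(G)\neq1.
\]
In particular, for every prime $p$ and every sufficiently large $n$ there is a finite $p$-group $G$ with $M_n(G)\neq\lam_n(G)$.
\end{thm}
\begin{proof}
Choose a finite $p$-group $H$ of class at most $c$ with $D_d(H)\neq1$ and $d/c>\kappa$.
Let $p^e$ be its exponent, and put $b=2e$.
Given $n\geq c+2e$, apply Proposition \ref{finite prop} with
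\[
N=\lfloor(n-2e)/c\rfloor.
\]
Then $\lam_n(G)=1$ and $M_{Nd}(G)\neq1$.
As $n\to\infty$ we have $Nd/n\to d/c$, so $Nd\geq\lceil\kappa n\rceil$ for large $n$.
For the last assertion take $\kappa=1$.
\end{proof}

\begin{cor}\label{abelian groups}
Let $A$ be a finite abelian $p$-group.
For every sufficiently large $n$ there is a finite $p$-group $G$ such that $A$ embeds in $M_n(G)/\lam_n(G)$.
\end{cor}
\begin{proof}
We may assume that $A\neq1$.
Take $H$ as in Corollary \ref{BM finite}, put $d=c+1$, and choose $N$ and $G$ as in the last proof.
For large $n$ we have $Nd\geq n$.
Then $A$ embeds in $M_n(G)$, while $\lam_n(G)=1$.
\end{proof}

\begin{exam}
Rips' group \cite{Rips72} is a finite $2$-group $H$ of class $3$ with $D_4(H)\neq1$.
Let $2^e$ be its exponent.
Proposition \ref{finite prop} with $N=2e$ gives a finite $2$-group $G$ with $\lam_{8e}(G)=1$ and $M_{8e}(G)\neq1$.
\end{exam}

\begin{rem}
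Let $a$ be a positive multiple of $p$.
The terms $\prod_{i=1}^n\gam_i(G)^{a^{n-i}}$ of the lower $a$-central series are contained in $\lam_n(G)$.
The elements found above lie in $D_{\lceil\kappa n\rceil}(G)$, and $\Delta\subseteq a\Z+\Delta$.
So the same groups show that the lower $a$-central series is not induced by the powers of $a\Z+\Delta$.
\end{rem}

\section{A pro-$p$ group on four generators}
\label{section pro-p}

For a pro-$p$ group $\Gamma$, the terms $\lam_n(\Gamma)$ are taken to be closed subgroups, and $M_n(\Gamma)$ is defined by the $n$-th power of the maximal ideal of $\Z_p[[\Gamma]]$.
We shall combine counterexamples for all large $n$ in one group.
For this we use a second flag, which lets a single commutator select one factor of an infinite product.

Fix a non-trivial finite $p$-group $H$ of class at most $c$ and exponent $q=p^e$, and let $R=\Z/q\Z$.
Choose generators $h_1,\ldots,h_r$ of $H$, repeating some of them if necessary so that $r$ is a power of $p$.

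Let $\ell\geq0$, and put
\[
m=(\ell+1)r,\qquad \Omega=R^m\times\Z/r\Z.
\]
Let $x_1,\ldots,x_m\colon\Omega\to R$ be the first $m$ coordinates, and let $x_0=1$.
For $1\leq j\leq r$ let $\varepsilon_j$ be the characteristic function of the set where the last coordinate is $j$.
We define three permutations $\sigma,\tau,\rho$ of $\Omega$.
The permutation $\rho$ adds $1$ to the last coordinate and fixes the others.
The permutations $\sigma$ and $\tau$ fix the last coordinate, and are given by
\begin{equation}\label{sigma tau}
\partial_\sigma x_k=\begin{cases}1,&k=1,\\0,&2\leq k\leq m,\end{cases}
\qquad
\partial_\tau x_k=\begin{cases}0,&k=1,\\x_{k-1},&2\leq k\leq m.\end{cases}
\end{equation}
These are the rules which govern the Magnus coefficients of the successive initial segments of the word $\sigma\tau^{m-1}$.
Let $U=\langle\sigma,\tau\rangle\times\langle\rho\rangle$, and put
\[
f=\prod_{j=1}^rh_j^{x_{\ell r+j}\varepsilon_j}\in H^\Omega.
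\]
The factors of $f$ have disjoint supports, so their order does not matter.
Finally, let $G_\ell$ be the subgroup of $H^\Omega\rtimes U$ generated by $f,\sigma,\tau,\rho$.

\begin{lem}\label{factor}
The group $G_\ell$ is a finite $p$-group, and $\lam_{n_\ell}(G_\ell)=1$ for
\[
n_\ell=(m+re)c+2e+\lfloor\log_pm\rfloor.
\]
\end{lem}
\begin{proof}
The functions $x_0,\ldots,x_m$ are linearly independent over $R$.
By (\ref{sigma tau}), the group $\langle\sigma,\tau\rangle$ acts faithfully on their span by unipotent triangular matrices of size $m+1$.
Hence $U$ has class at most $m$.

Put $a=e+\lfloor\log_pm\rfloor$.
For $1\leq i\leq m$, the $p$-adic valuation of $\binom{p^a}i$ is $a-v_p(i)\geq e$.
So $(1+X)^{p^a}=1$ for every matrix $X$ over $R$ with $X^{m+1}=0$.
The order $r$ of $\rho$ is a power of $p$ and is at most $m$.
Therefore the exponent of $U$ divides $p^a$.

For $b\geq-1$ let $\Psi_b$ be the kernel of $\partial_\rho^{\,b+1}$ on the span of $\varepsilon_1,\ldots,\varepsilon_r$.
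Since $r$ is a power of $p$ and $\rho^r=1$, the operator $\partial_\rho^{\,r}$ is divisible by $p$.
Thus $\partial_\rho^{\,re}=0$, and every $\varepsilon_j$ lies in $\Psi_{re-1}$.
Let $\Phi_k$ be spanned by the products
\[
x_i\psi,\qquad 0\leq i\leq m,\quad b\geq0,\quad\psi\in\Psi_b,\quad i+b\leq k.
\]
The permutations $\sigma,\tau$ fix $\psi$, and $\rho$ fixes $x_i$.
Together with (\ref{sigma tau}) and $\partial_\rho\Psi_b\subseteq\Psi_{b-1}$, this shows that $(\Phi_k)$ is a flag.

Put $N=m+re$, and give $H$ the $N$-series of Example \ref{stretched}.
All the functions $x_i\varepsilon_j$ lie in $\Phi_{N-1}$, and $H_N=H$.
So $G_\ell$ is contained in the group $K$ of Proposition \ref{wreath}.
It therefore has class at most $Nc$ and exponent dividing $p^{e+a}$.
Now apply Lemma \ref{p-class}.
\end{proof}

Let $\Gamma_0$ be the subgroup of $\prod_{\ell\geq0}G_\ell$ generated by the four sequences whose $\ell$-th components are the elements $f,\sigma,\tau,\rho$ of $G_\ell$.
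We denote these sequences by the same letters.
The closure $\Gamma$ of $\Gamma_0$ is a pro-$p$ group on four generators.

\begin{lem}\label{copies}
For every $\ell\geq0$, the group $\gam_{\ell r+2}(\Gamma_0)$ contains a subgroup isomorphic to $H$ which projects injectively to $G_\ell$.
\end{lem}
\begin{proof}
For $k\geq1$ consider the commutator
\[
y_k=[f,\underbrace{\tau,\ldots,\tau}_{k-1},\sigma]\in\gam_{k+1}(\Gamma_0).
\]
In each $G_\ell$, the permutations $\sigma$ and $\tau$ preserve the sets on which the last coordinate is constant.
Hence $y_k$ may be computed separately on each of these sets, using (\ref{derivative}).
By (\ref{sigma tau}), for $1\leq i\leq m$,
\[
\partial_\sigma\partial_\tau^{\,k-1}x_i=\begin{cases}1,&i=k,\\0,&i\neq k.\end{cases}
\]
Every $k\geq1$ can be written uniquely as $\ell r+j$ with $\ell\geq0$ and $1\leq j\leq r$.
It follows that the component of $y_{\ell r+j}$ in $G_\ell$ is $h_j^{\varepsilon_j}$, and that all its other components are trivial.

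Conjugation by a suitable power of $\rho$ turns $h_j^{\varepsilon_j}$ into $h_j^{\varepsilon_r}$.
For $j=1,\ldots,r$ the resulting elements lie in $\gam_{\ell r+2}(\Gamma_0)$.
They generate the subgroup $\{h^{\varepsilon_r}\ |\ h\in H\}$ of the factor $G_\ell$.
\end{proof}

\begin{thm}\label{pro-p theorem}
Let $0<\kappa<\kappa_p$.
There is a pro-$p$ group $\Gamma$ on four generators such that
\[
M_{\lceil\kappa n\rceil}(\Gamma)\not\subseteq\lam_n(\Gamma)
\]
for all sufficiently large $n$.
The same holds for a dense discrete subgroup $\Gamma_0$ of $\Gamma$ on four generators.
\end{thm}
\begin{proof}
Choose $H$ of class at most $c$ with $D_d(H)\neq1$ and $d/c>\kappa$, and construct $\Gamma_0$ and $\Gamma$ as above.
By Lemmas \ref{copies} and \ref{transfer}(a), for every $\ell$ there is an element
\[
z_\ell\in D_{(\ell r+2)d}(\Gamma_0)
\]
whose image in $G_\ell$ is non-trivial.
It lies in $M_{(\ell r+2)d}(\Gamma_0)$, and hence in $M_{(\ell r+2)d}(\Gamma)$.

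The numbers $n_\ell$ of Lemma \ref{factor} increase with $\ell$, and $n_\ell=\ell rc+O(\log\ell)$ as $\ell\to\infty$.
Given a large $n$, let $\ell$ be maximal with $n_\ell\leq n$.
The projection of $\Gamma$ to $G_\ell$ is continuous and kills $\lam_n(\Gamma)$.
So $z_\ell$ lies neither in $\lam_n(\Gamma)$ nor in $\lam_n(\Gamma_0)$.
On the other hand, $(\ell r+2)d/n\to d/c$ as $n\to\infty$.
Therefore $(\ell r+2)d\geq\lceil\kappa n\rceil$ for large $n$.
\end{proof}

\section{Upper bounds}
\label{section upper}

Applying Theorem \ref{embedding} to the lower $p$-central series itself, we can pass from (III) back to (I).

\begin{prop}\label{reverse}
Let $G$ be a group with $\lam_{c+1}(G)=1$.
Then $G$ embeds in a group $K$ of class at most $c$ and exponent dividing $p^{2c}$ such that $M_n(G)\subseteq D_n(K)$ for every $n$.
If $G$ is finite, then so is $K$.
\end{prop}
\begin{proof}
The exponent of $G$ divides $p^c$.
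Apply Theorem \ref{embedding} to the $N$-series $(\lam_i(G))$, and then use Lemma \ref{transfer}(b).
\end{proof}

\begin{thm}\label{upper theorem}
Let $G$ be a group.
\begin{enumerate}
\item[(a)] If $n>\kappa_pc$ or $n>(c+1)^2/4$, then $M_n(G)\subseteq\lam_{c+1}(G)$.
\item[(b)] For $n\geq3$, the quotient $M_n(G)/\lam_n(G)$ is abelian, of exponent dividing $p^{\lfloor\log_p(n-2)\rfloor}$.
\item[(c)] $M_n(G)=\lam_n(G)$ for $n\leq p+1$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) \quad We may assume that $\lam_{c+1}(G)=1$, and must show that $M_n(G)=1$.
An element of $M_n(G)$ lies in $M_n(G_0)$ for a finitely generated subgroup $G_0$.
This subgroup is nilpotent of exponent dividing $p^c$, so it is a finite $p$-group.
By Proposition \ref{reverse}, $M_n(G_0)\subseteq D_n(K)$ for a finite $p$-group $K$ of class at most $c$.
The group $D_n(K)$ is trivial, by (\ref{kappa}) in the first case and by Theorem \ref{Tur}(b) in the second.

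(b) \quad The quotient embeds in $M_n(G/\lam_n(G))$.
By Proposition \ref{reverse}, it therefore embeds in $D_n(K)$ for a group $K$ of $p$-power exponent with $\gam_n(K)=1$.
Now apply Theorem \ref{Tur}(c).

(c) \quad For $3\leq n\leq p+1$ this follows from (b).
For $n=2$ argue as in (b), using $D_2(K)=\gam_2(K)$.
The case $n=1$ is trivial.
\end{proof}

Let $F_p(c)$ be the largest $n$ such that $M_n(G)\neq1$ for some finite $p$-group $G$ with $\lam_{c+1}(G)=1$.
It is finite by Theorem \ref{upper theorem}(a).
That statement gives $F_p(c)\leq\kappa_pc$, and Theorem \ref{finite theorem} gives the matching lower bound.

\begin{cor}
One has $\lim_{c\to\infty}F_p(c)/c=\kappa_p\geq p$.
\end{cor}

\begin{thebibliography}{Koch02}

\bibitem[BM23]{BM23}
L.\ Bartholdi and R.\ Mikhailov, \textit{Group and Lie algebra filtrations and homotopy groups}, J.\ Topol.\ \textbf{16} (2023), 822--853.

\bibitem[CE16]{CE16}
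M.\ Chapman and I.\ Efrat, \textit{Filtrations of free groups arising from the lower central series}, J.\ Group Theory \textbf{19} (2016), 405--433.

\bibitem[GK92]{GK92}
N.\ Gupta and Yu.\ Kuz'min, \textit{On varietal quotients defined by ideals generated by Fox derivatives}, J.\ Pure Appl.\ Algebra \textbf{78} (1992), 165--172.

\bibitem[HB82]{HB82}
B.\ Huppert and N.\ Blackburn, \textit{Finite Groups II}, Springer, Berlin, 1982.

\bibitem[Jen41]{Jen41}
S.\,A.\ Jennings, \textit{The structure of the group ring of a $p$-group over a modular field}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{50} (1941), 175--185.

\bibitem[Koch02]{Koch02}
H.\ Koch, \textit{Galois Theory of $p$-Extensions}, Springer, Berlin, 2002.

\bibitem[Laz54]{Laz54}
M.\ Lazard, \textit{Sur les groupes nilpotents et les anneaux de Lie}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (3) \textbf{71} (1954), 101--190.

\bibitem[Laz65]{Laz65}
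M.\ Lazard, \textit{Groupes analytiques $p$-adiques}, Publ.\ Math.\ IH\'ES \textbf{26} (1965).

\bibitem[Lei02]{Lei02}
A.\ Leibman, \textit{Polynomial mappings of groups}, Israel J.\ Math.\ \textbf{129} (2002), 29--60.

\bibitem[NN59]{NN59}
B.\,H.\ Neumann and H.\ Neumann, \textit{Embedding theorems for groups}, J.\ London Math.\ Soc.\ \textbf{34} (1959), 465--479.

\bibitem[Rips72]{Rips72}
E.\ Rips, \textit{On the fourth integer dimension subgroup}, Israel J.\ Math.\ \textbf{12} (1972), 342--346.

\bibitem[San72]{San72}
R.\ Sandling, \textit{Modular augmentation ideals}, Proc.\ Cambridge Philos.\ Soc.\ \textbf{71} (1972), 25--32.

\bibitem[Tur26]{Tur26}
A.\ Tursunbaev, \textit{Plotkin's conjectures and the classification of dimension quotients}, preprint (2026), arXiv:2612.21283.

\end{thebibliography}

\end{document}
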